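\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\g}{{\rm g}}
\newcommand{\RR}{\mathbb{R}}

\title[A commutator proof of Strichartz estimates]
{A commutator proof of Strichartz estimates for Schr\"odinger operators
on compact manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Consider a compact Riemannian manifold $(M,\g)$ of dimension $n\ge 2$, and
the solution $u(t)=e^{it\Delta_\g}f$ of the Schr\"odinger equation
\[
i\partial_t u+\Delta_\g u=0,\qquad u(0)=f,
\]
with Dirichlet or Neumann conditions if $\partial M\ne\varnothing$. We are
interested in bounding $u$ in $L^p([-T,T];L^q(M))$ by $\|f\|_{H^s(M)}$, for
exponents
\begin{equation}\label{E:pair}
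2\le p,q\le\infty,\qquad \frac2p+\frac nq=\frac n2,\qquad
(n,p,q)\ne(2,2,\infty).
\end{equation}
The self-adjoint operator $\Delta_\g$ has form domain $W^{1,2}_0(M)$ in the
Dirichlet case and $W^{1,2}(M)$ otherwise. As in \cite{BSS}, Sobolev norms on
$M$ are defined spectrally, by
$\|f\|_{H^s(M)}=\|(1-\Delta_\g)^{s/2}f\|_{L^2(M)}$.

On Euclidean space such Strichartz estimates hold with $s=0$; see Keel and
Tao \cite{KeT} for the endpoint $p=2$ and for the history. Burq, G\'erard, and
Tzvetkov \cite{BGT} obtained $s=\frac1p$ on smooth closed manifolds. For
manifolds with boundary, and for Lipschitz metrics, Anton \cite{Anton}
obtained $s>\frac3{2p}$. Blair, Smith, and Sogge \cite{BSS} improved this to
the following result, of which we give a short proof.

\begin{theorem}\label{T:main}
Suppose that $M$ has a boundary and $\g$ is smooth, or that $M$ is closed and
$\g$ is Lipschitz. Then for every $T<\infty$ and every pair \eqref{E:pair},
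\[
\|e^{it\Delta_\g}f\|_{L^p([-T,T];L^q(M))}\lesssim\|f\|_{H^{\frac4{3p}}(M)}.
\]
\end{theorem}

The heart of the theorem is a dispersive estimate at frequency $\la$, for
times $t\le\la^{-4/3}$, after the metric has been smoothed at scale
$\la^{-2/3}$. In \cite{BSS} the smoothed metric is rescaled to one with two
bounded derivatives. A parametrix is then built from a phase space transform,
and its kernel is estimated by integration by parts, using higher derivatives
and symplectic identities for the Hamilton flow. As noted there, one can
instead appeal to the general theory of Koch and Tataru \cite{KoT}, which rests
on the Weyl calculus and a wave packet representation along the Hamilton flow.
A recent treatment of rough coefficients by the FBI transform is given by
Schippa and Tataru \cite{ScT}.

The passage to general $C^2$ metrics discards a useful piece of information.
When the first derivatives of the metric are bounded, a ray of frequency $\la$
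has acceleration $O(\la^2)$. In time $t\le\la^{-4/3}$ its frequency therefore
changes by $O(\la^2t)=O(t^{-1/2})$, and it strays from a straight line by
$O(\la^2t^2)=O(t^{1/2})$. A wave packet of width $t^{1/2}$ cannot detect either
change. This suggests commuting the equation with the position and momentum
operators of a frame moving at constant velocity, and that is what we do. An
energy estimate confines each packet to a straight line, and the dispersive
estimate follows by a linear change of variables. The proof needs no
parametrix, phase space transform, Hamilton flow, stationary phase, or
pseudodifferential calculus, and no smallness assumption. It also avoids the
$L^q$ Littlewood--Paley theory for $\Delta_\g$ and the elliptic regularity used
in \cite{BSS}. The only substantial results quoted are the abstract theorem of
Keel and Tao and the Euclidean Littlewood--Paley inequality.

Several of the ideas are borrowed. Reflection across the boundary and the
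scales $\la^{-2/3}$, $\la^{-4/3}$ are as in \cite{BSS}; smoothing the
coefficients and summing over short intervals goes back to Bahouri and Chemin
\cite{BC} and Tataru \cite{Ta}. Matching the width of the packets to the time,
and controlling them by weighted energy estimates, comes from
\cite[Section 4]{KoT}. Closest to the present note is the work of Koch, Smith,
and Tataru on spectral clusters for Lipschitz metrics \cite[Section 2]{KST},
where solutions of a first order equation are localized to straight tubes of
length $\la^{-1/3}$. Lemma~\ref{L:energy} below is a Schr\"odinger counterpart
of that fact. Vector field proofs of dispersive estimates were given by
Klainerman \cite{Kl} for wave equations and by Wong \cite{Wo} for the flat
Schr\"odinger equation. Our contribution is to use straight lines in place of
the flow at every time scale, and to arrange the argument so that each
commutator in the energy estimate is bounded by multiplying three supremum
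norms.

Section 2 reduces Theorem~\ref{T:main} to a kernel bound at time one for a
bounded operator on $L^2(\RR^n)$. Section 3 proves the energy estimate, and
Section 4 deduces the kernel bound from it.

\subsection*{Notation}
We write $D=-i\partial$, sum over repeated indices $j,k$ from $1$ to $n$, and
let $\|\cdot\|$ be the norm of $L^2(\RR^n)$. Fix $\chi\in C_c^\infty(\RR^n)$
with $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$,
and put $S_\la=\chi(D/\la)$. Constants implicit in $\lesssim$ may depend on
$(M,\g)$, $p$, $T$, the fixed cutoffs, and the number of derivatives taken, but
never on the frequency parameters.

\section{Reductions}

The case $p=\infty$ is conservation of the $L^2$ norm. We therefore assume that
$p<\infty$, so that $2<q<\infty$ and $s=\frac4{3p}\in(0,\frac23]$. By density we
may take $f$ to be a finite sum of eigenfunctions. Then $u$ is a smooth function
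of $t$ with values in the form domain.

We first pass to $\RR^n$. Choose finitely many charts, each with image a ball
$B$ centered at $0$ or a half ball $B\cap\{x_n\ge0\}$, so that the preimages of
the sets $\frac12B$ cover $M$. In each chart $u$ is a weak solution of
\begin{equation}\label{E:local}
\rho\,D_tu+D_j\bigl(\rho\,\g^{jk}D_ku\bigr)=0,\qquad \rho=(\det\g_{jk})^{1/2}.
\end{equation}
At the boundary we use normal coordinates, in which $\g^{jn}=0$ for $j<n$.
Extend $\rho$ and $\g^{jk}$ evenly in $x_n$ to Lipschitz functions on $B$.
Extend $u$ oddly in the Dirichlet case and evenly in the Neumann case, which
preserves $W^{1,2}$ regularity. Then \eqref{E:local} holds on all of $B$. Indeed,
testing it against $\phi\in C_c^\infty(B)$ amounts to testing the original
equation against $\phi(x',x_n)\mp\phi(x',-x_n)$, and this function lies in the
respective form domain. (From here on $\rho$ may be any positive Lipschitz
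density, so the more general operators of \cite[Section 2]{BSS} are covered too.)

Let $w=\psi u$, where $\psi\in C_c^\infty(B)$ equals $1$ on $\frac12B$. It is
enough to bound $w$ in $L^pL^q=L^p([-T,T];L^q(\RR^n))$. Patching $(\g^{jk})$
to the identity matrix with a cutoff, we obtain a bounded, Lipschitz, uniformly
positive, real symmetric matrix $a=(a^{jk})$ on $\RR^n$ which equals $(\g^{jk})$
near the support of $\psi$. By \eqref{E:local},
\begin{equation}\label{E:w}
\bigl(D_t+D_ja^{jk}D_k\bigr)w=F,
\end{equation}
where $F$ is a combination of $u$ and $\nabla u$ with bounded coefficients
supported in the support of $\psi$. Since $e^{it\Delta_\g}$ preserves the norms
of $L^2(M)$ and $H^1(M)$,
\begin{equation}\label{E:cons}
\|w(t)\|\lesssim\|f\|_{L^2(M)},\qquad
\|w(t)\|+\|\nabla w(t)\|+\|F(t)\|\lesssim\|f\|_{H^1(M)}.
\end{equation}

Next we localize in frequency. Let $\Pi_0=S_{1/2}$ and
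$\Pi_l=S_{2^{l-1}}-S_{2^{l-2}}$ for $l\ge1$, so that $w_l=\Pi_lw$ has
frequencies $|\xi|\le2^l$. We will show that
\begin{equation}\label{E:dyadic}
\|w_l\|_{L^pL^q}\lesssim
\la^s\bigl(\|w_l\|_{L^\infty L^2}+\la^{-4/3}\|f\|_{H^1(M)}\bigr)
\qquad\text{for every }\la\ge2^l.
\end{equation}
To see that this suffices, suppose first that $f$ is spectrally supported where
$2^m\le(1-\Delta_\g)^{1/2}<2^{m+1}$, with $m\ge0$. If $l\ge m$, take $\la=2^l$.
By \eqref{E:cons}, the parenthesis in \eqref{E:dyadic} is then
$O(2^{m-l}\|f\|_{L^2(M)})$. If $l<m$, take $\la=2^{(l+3m)/4}$. Then
$\la^{4/3}\ge2^m$, and the parenthesis is $O(\|f\|_{L^2(M)})$. As $1-s\ge s/4$,
in both cases
\[
\|w_l\|_{L^pL^q}\lesssim2^{-s|l-m|/4}\,\|f\|_{H^s(M)}.
\]
A general $f$ is an orthogonal sum of such pieces $f_m$. The Littlewood--Paley
inequality $\|h\|_{L^q}^2\lesssim\sum_l\|\Pi_lh\|_{L^q}^2$, valid on $\RR^n$ for
$2\le q<\infty$ (see \cite[Section 6.1]{Gr}), together with the inequalities of
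Minkowski and Young, now gives
\[
\|w\|_{L^pL^q}^2\lesssim\sum_l\|w_l\|_{L^pL^q}^2
\lesssim\sum_l\Bigl(\sum_m2^{-s|l-m|/4}\|f_m\|_{H^s(M)}\Bigr)^2
\lesssim\|f\|_{H^s(M)}^2.
\]

To prove \eqref{E:dyadic}, let $a_\la$ be the convolution of $a$ with a
nonnegative $C_c^\infty$ mollifier at scale $\la^{-2/3}$. It has the same
ellipticity bounds as $a$, and
\begin{equation}\label{E:moll}
|a_\la-a|\lesssim\la^{-2/3},\qquad
|\partial^\alpha a_\la|\lesssim\la^{\frac23(|\alpha|-1)}\quad(\alpha\ne0).
\end{equation}
The operator
\[
H_\la=S_{3\la}\,D_j\,a_\la^{jk}\,D_k\,S_{3\la}
\]
is bounded and self-adjoint on $L^2(\RR^n)$. We claim that, at each time,
\begin{equation}\label{E:error}
\|(D_t+H_\la)w_l\|\lesssim\la^{4/3}\|w_l\|+\|f\|_{H^1(M)}.
\end{equation}
Indeed, applying $\Pi_l$ to \eqref{E:w} gives
\[
\bigl(D_t+a^{jk}D_jD_k\bigr)w_l=\Pi_lF-[\Pi_lD_j,a^{jk}]D_kw.
\]
If $\kappa$ is the convolution kernel of $\Pi_lD_j$, the kernel of the
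commutator is $O(|x-y|\,|\kappa(x-y)|)$, and $\int|x|\,|\kappa(x)|\,dx\lesssim1$
uniformly in $l$ by scaling. The right side thus has norm
$O(\|f\|_{H^1(M)})$. By \eqref{E:moll}, replacing $a^{jk}D_jD_k$ on the left by
$D_ja_\la^{jk}D_k$ makes an error of norm $O(\la^{4/3}\|w_l\|)$. Applying
$S_{3\la}$, which fixes $w_l$ and $D_tw_l$, we obtain \eqref{E:error}.

The rest of the paper establishes the dispersive estimate
\begin{equation}\label{E:disp}
\|S_\la e^{-itH_\la}S_\la\|_{L^1\to L^\infty}\lesssim|t|^{-n/2},
\qquad 0<|t|\le\la^{-4/3}.
\end{equation}
Let us check that it implies \eqref{E:dyadic}. By \cite[Theorem 1.2]{KeT}, if
operators $U(t)$, $t\in\RR$, satisfy
\[
\|U(t)\|_{L^2\to L^2}\lesssim1,\qquad
\|U(t)U(t')^*\|_{L^1\to L^\infty}\lesssim|t-t'|^{-n/2}\quad(t\ne t'),
\]
then $\|U(t)h\|_{L^p(\RR;L^q)}\lesssim\|h\|$ for every pair \eqref{E:pair}. We
apply this to $U(t)=1_{[0,\la^{-4/3}]}(t)\,S_\la e^{-itH_\la}$. Since
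$S_\la w_l=w_l$, Duhamel's formula and Minkowski's inequality show that, on any
interval $I\subset[-T,T]$ of length at most $\la^{-4/3}$,
\[
\|w_l\|_{L^p(I;L^q)}\lesssim
\|w_l\|_{L^\infty L^2}+\|(D_t+H_\la)w_l\|_{L^1(I;L^2)}.
\]
By \eqref{E:error}, the right side is dominated by the parenthesis in
\eqref{E:dyadic}. Adding $p$-th powers over $O(\la^{4/3})$ intervals produces the
factor $\la^s$, and \eqref{E:dyadic} follows.

It remains to normalize \eqref{E:disp}. Its left side is at most
$\|S_\la\|_{L^2\to L^\infty}\|S_\la\|_{L^1\to L^2}\lesssim\la^n$, which settles
the case $|t|\le\la^{-2}$. Taking adjoints changes the sign of $t$. So fix
$t\in[\la^{-2},\la^{-4/3}]$, and set
\[
R=\la t^{1/2}\in[1,\la^{1/3}],\qquad b(x)=a_\la(t^{1/2}x).
\]
By \eqref{E:moll}, for every $\alpha\ne0$, including $|\alpha|=1$,
\[
|\partial^\alpha b|\lesssim\la^{-2/3}\bigl(\la^{2/3}t^{1/2}\bigr)^{|\alpha|}
\le\la^{-2/3}\le R^{-2}.
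\]
Conjugation by the dilation $h(x)\mapsto h(t^{1/2}x)$ takes $S_\la$ to $S_R$,
takes $tH_\la$ to the operator $H$ below, and multiplies $L^1\to L^\infty$ norms
by $t^{n/2}$. As $S_R$ is uniformly bounded on $L^\infty$, both \eqref{E:disp}
and Theorem~\ref{T:main} are consequences of the next result.

\begin{theorem}\label{T:kernel}
Let $R\ge1$, and let $b=(b^{jk})$ be a smooth real symmetric matrix function on
$\RR^n$ such that
\begin{equation}\label{E:b}
C_0^{-1}I\le b\le C_0I,\qquad
|\partial^\alpha b|\le C_\alpha R^{-2}\quad(\alpha\ne0).
\end{equation}
Then $H=S_{3R}D_jb^{jk}D_kS_{3R}$ satisfies
\[
\|e^{-iH}S_R\|_{L^1\to L^\infty}\lesssim1,
\]
with a constant depending only on $n$, $\chi$, and the constants in \eqref{E:b}.
\end{theorem}

\section{The energy estimate}

Let $H$ be as in Theorem~\ref{T:kernel}. We write it as
\begin{equation}\label{E:sigma}
H=\sigma_j(D)\,b^{jk}\,\sigma_k(D),\qquad
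\sigma_j(\xi)=\xi_j\,\chi\bigl(\tfrac{\xi}{3R}\bigr),\qquad
|\partial^\alpha\sigma_j|\lesssim R^{1-|\alpha|}.
\end{equation}
From now on $t\in[0,1]$ denotes the rescaled time. Fix $y,\eta\in\RR^n$ with
$|\eta|\le3R$, and let $v=2b(y)\eta$, so that $|v|\lesssim R$. Define
\[
\Gamma_r=x_r-y_r-tv_r,\qquad \Gamma_{n+r}=D_r-\eta_r,\qquad 1\le r\le n.
\]
By a \emph{word} of length $N$ we mean a product of $N$ of these $2n$
operators. The identity is the word of length $0$.

\begin{lemma}\label{L:energy}
Let $u(t)=e^{-itH}u_0$ with $u_0$ a Schwartz function, and let $E_N(t)$ be the
sum of $\|Wu(t)\|$ over all words $W$ of length at most $N$. Then
$E_N(1)\lesssim E_N(0)$, uniformly in $R$, $y$, and $\eta$.
\end{lemma}

\begin{proof}
We have $i[\sigma(D),x_r]=(\partial_r\sigma)(D)$ and $i[b,D_r]=-\partial_rb$.
Hence, if we commute $H$ with each $x_r$ a total of $\alpha_r$ times and with
each $D_r$ a total of $\beta_r$ times, the result is a linear combination of the
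operators
\[
(\partial^{\alpha'}\sigma_j)(D)\,(\partial^\beta b^{jk})\,
(\partial^{\alpha''}\sigma_k)(D),\qquad \alpha'+\alpha''=\alpha.
\]
Multiplying the supremum norms of the three factors, we see that its norm on
$L^2$ is $O(R^{2-|\alpha|})$ if $\beta=0$, and $O(R^{-|\alpha|})$ if
$\beta\ne0$. Thus
\begin{equation}\label{E:comm}
\parbox{0.8\textwidth}{all iterated commutators of $H$ with components of $x$
and $D$ have norm $O(1)$, except possibly the single commutators $[H,x_r]$.}
\end{equation}
For fixed $R$, the operators $H$ and $[H,x_r]$ are bounded as well. So $H$ is
bounded for each of the norms
$\sum_{|\alpha|+|\beta|\le N}\|x^\alpha D^\beta h\|$, and $u$ is a smooth
function of $t$ with values in the Schwartz class. This justifies the
calculations below.

Let $L=\partial_t+iH$ and $A_r=[L,\Gamma_r]$. Explicitly,
\[
A_r=i[H,x_r]-v_r,\qquad A_{n+r}=i[H,D_r],\qquad 1\le r\le n.
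\]
We claim that
\begin{equation}\label{E:A}
\|A_rh\|\lesssim\|h\|+\sum_{r'=1}^{2n}\|\Gamma_{r'}h\|,\qquad 1\le r\le2n.
\end{equation}
For $r>n$ this is contained in \eqref{E:comm}. For $r\le n$, the operator
$i[H,x_r]$ is the sum of the terms $\phi_1(D)\,c\,\phi_2(D)$ in which $c=b^{jk}$
and $(\phi_1,\phi_2)$ is $(\partial_r\sigma_j,\sigma_k)$ or
$(\sigma_j,\partial_r\sigma_k)$. Since $\sigma_j(\xi)=\xi_j$ for $|\xi|\le3R$,
the corresponding numbers $\phi_1(\eta)c(y)\phi_2(\eta)$ add up to $v_r$. So
$A_r$ is the sum of the differences
\begin{multline*}
\phi_1(D)\,c\,\phi_2(D)-\phi_1(\eta)c(y)\phi_2(\eta)
=\phi_1(D)\,c\,\bigl(\phi_2(D)-\phi_2(\eta)\bigr)\\
+\phi_2(\eta)\,\phi_1(D)\bigl(c-c(y)\bigr)
+\phi_2(\eta)\,c(y)\bigl(\phi_1(D)-\phi_1(\eta)\bigr).
\end{multline*}
By \eqref{E:sigma},
\[
\|\phi_1\|_\infty\|\nabla\phi_2\|_\infty
+\|\phi_2\|_\infty\|\nabla\phi_1\|_\infty\lesssim1,\qquad
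\|\phi_1\|_\infty\|\phi_2\|_\infty\lesssim R.
\]
Applied to $h$, the first and third terms on the right therefore have norm
$O(\||D-\eta|h\|)$. For the second term we use
\[
R\,|c(x)-c(y)|\lesssim R^{-1}|x-y|\lesssim1+|x-y-tv|,
\]
which holds by \eqref{E:b} and $|tv|\lesssim R$. This proves \eqref{E:A}.

Now let $W$ be a word of length at most $N$. Since $Lu=0$, the function
$LWu=[L,W]u$ is a sum of terms $W'A_rW''u$, where $W'W''$ is a word of length
less than $N$. Commute $A_r$ to the left of $W'$. This gives $A_rW'W''u$, which
has norm $O(E_N)$ by \eqref{E:A}, together with terms in which a commutator of
$H$ of order at least two acts on $W'''u$ for some shorter word $W'''$. These
have norm $O(E_N)$ by \eqref{E:comm}. Thus $\|LWu(t)\|\lesssim E_N(t)$. As
$e^{-itH}$ is unitary, Duhamel's formula yields
\[
E_N(t)\le E_N(0)+C\int_0^tE_N(t')\,dt',
\]
and Gronwall's inequality finishes the proof.
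\end{proof}

\section{The dispersive estimate}

We now prove Theorem~\ref{T:kernel}. Choose $\theta\in C_c^\infty(\RR^n)$
supported in the unit ball, with $\int\theta=1$, and let
\[
f_{y,\eta}(x)=(2\pi)^{-n}\int e^{i(x-y)\cdot\xi}\,
\chi(\xi/R)\,\theta(\xi-\eta)\,d\xi.
\]
This function vanishes unless $|\eta|\le2R+1\le3R$, and
$\int f_{y,\eta}(x)\,d\eta$ is the kernel of $S_R$. Hence $e^{-iH}S_R$ has the
kernel
\[
K(x,y)=\int_{|\eta|\le3R}\bigl(e^{-iH}f_{y,\eta}\bigr)(x)\,d\eta.
\]

Fix $y$ and $|\eta|\le3R$, put $v=2b(y)\eta$, and define $h_t$ by
\[
\bigl(e^{-itH}f_{y,\eta}\bigr)(x)=e^{i(x-y)\cdot\eta}\,h_t(x-y-tv).
\]
Applying $\Gamma_r$ or $\Gamma_{n+r}$ to the left side amounts to applying $z_r$
or $D_{z_r}$ to $h_t(z)$. The Fourier transform of $h_0$ is
$\chi((\xi+\eta)/R)\,\theta(\xi)$. Because $R\ge1$, it ranges over a bounded
subset of the Schwartz class, and so $E_N(0)\lesssim1$. Lemma~\ref{L:energy}
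with $N=2n+1$ gives
\[
\|D^\beta(z^\alpha h_1)\|\lesssim1,\qquad|\alpha|\le n+1,\quad|\beta|\le n.
\]
By the Sobolev embedding $H^n(\RR^n)\subset L^\infty$, it follows that
$|h_1(z)|\lesssim(1+|z|)^{-n-1}$, uniformly in $R$, $y$, and $\eta$. Therefore
\[
|K(x,y)|\lesssim\int_{\RR^n}\frac{d\eta}{(1+|x-y-2b(y)\eta|)^{n+1}}
=\frac1{\det(2b(y))}\int_{\RR^n}\frac{dz}{(1+|z|)^{n+1}}\lesssim1.
\]
This proves Theorem~\ref{T:kernel}, and with it Theorem~\ref{T:main}.\qed

\end{document}
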